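\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}

\title{Plamenevskaya's invariant and the Khovanov class of a complex disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Plamenevskaya associated to a transverse link $T$ a class $\psi(T)$ in its Khovanov homology. When $T$ is a quasipositive braid closure that bounds complex disks in the $4$-ball, the disks give a second class in the same bidegree, and this one depends only on smooth data. We prove that the two classes can differ. For a family of braids we express the difference, mod $2$, as a sum over pairs of crossings, and for infinitely many pretzel knots we show that it has order exactly two. The question of whether $\psi$ is an effective transverse invariant is not settled here.
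\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Khovanov homology and transverse links}
In \cite{Pla}, Plamenevskaya used Khovanov homology \cite{Kho} to define an invariant
\[
  \psi(T)\in Kh^{0,\,sl(T)}(T),
\]
well defined up to sign, of a transverse link $T$ in the standard contact $3$-sphere. It is a long-standing question whether $\psi$ is \emph{effective}, that is, whether it carries more information than the smooth link type and the self-linking number $sl(T)$. Lipshitz-Ng-Sarkar \cite{LNS} lifted $\psi$ to a filtered invariant and proved that it is unchanged by negative flypes. Collari \cite{Col} gave conditions under which the vanishing of $\psi$ is governed by classical invariants.

One way to prove that $\psi$ is not effective would be to describe it without reference to the contact structure. For knots that bound complex disks, there is an obvious candidate for such a description.

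\subsection{Complex disks}
A surface $\Sigma\subset B^4$ with boundary $K$ induces maps
\[
  \Z\xrightarrow{\ \Sigma_\uparrow\ } Kh(K)\xrightarrow{\ \Sigma_\downarrow\ }\Z ,
\]
well defined up to sign \cite{Jac,BN}. Both have been used to distinguish slice disks \cite{SS,HS}. If $\Sigma$ is a union of disks, we let $[\Sigma]$ denote the class $\Sigma_\uparrow(1)$ with one dot placed on each disk.

By Rudolph \cite{Rud}, a quasipositive factorization of a braid describes a piece of complex curve $\Sigma$ bounded by the braid closure $T$. Plamenevskaya's naturality theorem \cite{Pla} gives $\Sigma_\downarrow\psi(T)=\pm1$. Suppose that $\Sigma$ is a disk. Then $\Sigma$ is ribbon, and by Levine-Zemke \cite{LZ} we also have $\Sigma_\downarrow[\Sigma]=\pm1$. Moreover, $\psi(T)$ and $[\Sigma]$ both lie in bidegree $(0,-1)$. So it is natural to ask whether $\psi(T)=\pm[\Sigma]$, which would make $\psi(T)$ a smooth invariant of the disk for a formal reason.

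We answer this question in the negative. This is a narrower statement than either answer to the effectiveness question, which remains open.

\begin{theorem}\label{main}
Let $n\geq 3$ be odd. Let $T_n$ be the closure of the quasipositive $3$-braid $(\sigma_1^{-n}\sigma_2\sigma_1^{n})\,\sigma_2$, and let $D_n$ be the complex disk given by this factorization. Then $\psi(T_n)\neq[D_n]$ in $Kh^{0,-1}(T_n;\F)$. For a suitable choice of signs, $\psi(T_n)-[D_n]$ has order exactly two in $Kh^{0,-1}(T_n;\Z)$.
\end{theorem}

Up to mirroring, $T_n$ is the pretzel knot $P(n,-n,2)$, and $T_3$ is $8_{20}$. Removing a small ball around a minimum of $D_n$ leaves a ribbon concordance from the unknot $U$ to $T_n$. By \cite{LZ}, it embeds $Kh(U)$ in $Kh(T_n)$ as a direct summand.

\begin{corollary}\label{cor}
The class $\psi(T_n)$ does not lie in this summand. In particular, the map $Kh(U)\to Kh(T_n)$ does not preserve Plamenevskaya's invariant, although the map in the opposite direction does.
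\end{corollary}

Theorem \ref{main} comes from a formula that holds for any number of strands (Proposition \ref{formula}). The formula uses the homotopies $\chi_c$ that slide a dot through a crossing $c$, which appear in the work of Hedden-Ni \cite{HN} and Batson-Seed \cite{BS}. Its main ingredient is the operator $\sum\chi_c\chi_{c'}$, summed over pairs of crossings on one strand. Quadratic operators of this kind were introduced by Gorsky-Hogancamp-Mellit \cite{GHM} and brought to Khovanov homology by Sano \cite{San1,San2}. On a knot diagram, Sano's operator is twice a signed sum over the pairs of chords that cross in the Gauss diagram (see \cite[Remark 4.41]{San2} and \cite[Section 3.1]{Con}). For the torus knot $T(2,-n)$ every two chords cross, so in the setting of Theorem \ref{main} our operator is the mod $2$ reduction of half of Sano's. We prove all of the properties of it that we use.

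\subsection{Outline of the proof}
Section \ref{background} fixes conventions and defines our braids and disks. In Section \ref{simplifying} we write both classes as explicit cycles and push their difference into a single face of the cube of resolutions. In Section \ref{difference} we evaluate a functional on the resulting cycle to show that it is not a boundary, and we bound its order. The identities satisfied by the homotopies $\chi_c$ are collected in Appendix \ref{appendix}.

\section{Background and definitions}\label{background}

\subsection{The Khovanov complex}
We write $(C(D),d)$ for the Khovanov complex of a diagram $D$. A generator is a resolution of $D$ with each circle labeled by $1$ or $x$, the basis of $V=\Z[x]/(x^2)$. The differential is a sum of saddle maps. A merge acts by multiplication, and a split acts by $1\mapsto 1\otimes x+x\otimes 1$ and $x\mapsto x\otimes x$. The oriented resolution of a positive crossing is its $0$-resolution, and that of a negative crossing is its $1$-resolution. In a braid diagram, we call the unoriented resolution of a crossing a \emph{turnback}.

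A point $a$ of $D$ away from the crossings defines a chain map $x_a$, called a \emph{dot}, which multiplies the label of the circle through $a$ by $x$. Up to sign, the map induced by $x_a$ on homology depends only on the component containing $a$, and it commutes with the isomorphisms induced by isotopies. In particular, the homology of any diagram of the $m$-component unlink lies in homological degree $0$, and is free of rank one over $\Z[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)$ on a generator of bidegree $(0,m)$.

For a closed braid diagram $D$, the cycle $\psi(D)$ is the oriented resolution with every circle labeled $x$. Plamenevskaya \cite{Pla} proved that its class is preserved, up to sign, by braid isotopy and by positive stabilization.

\subsection{Adding a positive crossing}
Let $c$ be a positive crossing of $D$, and let $D_0$ be the diagram in which $c$ is given its oriented resolution. Let $a$ and $b$ be points on the two strands entering $c$. The half-twisted band at $c$ gives maps in both directions. The map
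\[
  \pi_c\colon C(D)\to C(D_0)
\]
is the projection onto the $0$-face of $c$. The map in the other direction is
\begin{equation}\label{band}
  \Phi_c\colon C(D_0)\to C(D),\qquad \Phi_c(z)=(x_a-x_b)z \quad\text{in the $0$-face of $c$.}
\end{equation}
Indeed, the band is a positive Reidemeister I move at $a$, followed by a saddle joining the new loop to $b$. Up to sign, the Reidemeister move acts by $z\mapsto x_az\otimes 1-z\otimes x$ (see \cite{Kho,BN}), and the saddle merges the small circle into the circle through $b$.

The points $a$ and $b$ lie on the same arc of the turnback at $c$, so $x_a-x_b$ vanishes on the $1$-face. Hence
\begin{equation}\label{composites}
  \Phi_c\pi_c=x_a-x_b \ \text{ on } C(D),\qquad \pi_c\Phi_c=x_a-x_b\ \text{ on } C(D_0).
\end{equation}

\subsection{The braids and their disks}
Let $w$ be a braid word on $m\geq2$ strands, drawn from bottom to top.

\begin{notation}
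Let $p_1,\dots,p_m$ be the bottom endpoints of $w$, and put $p=p_m$. Let $q$ be the top endpoint in position $m$. Let $Q$ be the strand of $w$ that ends at $q$, and let $r=p_k$ be its starting point. We assume throughout that $k\neq m$.
\end{notation}

\begin{definition}
Let $T(w)$ be the closure of the $(m+1)$-strand braid $(w\sigma_mw^{-1})\,\sigma_m$. We call the two displayed crossings $c_q$ and $c_p$, in this order, since they are adjacent to $q$ and $p$. Let $\Sigma(w)$ be the surface given by this quasipositive factorization. Its movie consists of $m+1$ births, the isotopy that creates $ww^{-1}$, and the two bands that create $c_p$ and $c_q$.
\end{definition}

Since $k\neq m$, the surface $\Sigma(w)$ consists of $m-1$ disks. Each of them has exactly one of the points $p_i$, $i\neq k$, on its boundary. Thus
\[
  [\Sigma(w)]=\Bigl(\prod_{i\neq k}x_{p_i}\Bigr)\Sigma(w)_\uparrow(1)\in Kh^{0,1-m}(T(w)),
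\]
and $\psi(T(w))$ lies in the same group. For $m=2$ and $w=\sigma_1^{-n}$ with $n$ odd, we recover $T_n$ and $D_n$.

\begin{convention}
In Section \ref{simplifying}, Section \ref{functional} and Appendix \ref{appendix}, all coefficients are in $\F$. We return to $\Z$ in Section \ref{order}.
\end{convention}

\section{Simplifying the expression $\psi+[\Sigma]$}\label{simplifying}

Let $C$ be the complex of the $m$-strand closure of $ww^{-1}$, which is an unlink, and let $\psi_0\in C$ be its Plamenevskaya cycle. Let $L(w)$ be the diagram obtained from $T(w)$ by making both $c_p$ and $c_q$ turnbacks. In $L(w)$, the last strand of $w$ is closed up by itself, and so is the last strand of $w^{-1}$. We give $L(w)$ the orientation that agrees with those of $w$ and $w^{-1}$.

Resolving $c_p$ and $c_q$ presents $C(T(w))$ as the total complex of
\begin{equation}\label{square}
  C\otimes V\xrightarrow{\ (\mu_p,\mu_q)\ } C\oplus C\xrightarrow{\ S+S\ } C(L(w)).
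\end{equation}
Here $V$ corresponds to the outermost circle. The map $\mu_p$ merges this circle into the circle through $p$, so $\mu_p(z\otimes x)=x_pz$, and likewise for $\mu_q$. The map $S$ is the saddle joining $p$ to $q$. For $z\in C$, we write $\langle z\rangle$ for $z$ placed in the target of $\mu_q$.

The last term of \eqref{square} is a subcomplex, shifted up by two in homological degree. Its inclusion induces a map
\[
  \iota\colon Kh^{-2}(L(w))\to Kh^{0}(T(w)).
\]

\begin{lemma}\label{injective}
The map $\iota$ is injective.
\end{lemma}
\begin{proof}
The quotient complex is $C\otimes V\to C\oplus C$. The homology of $C$ lies in degree $0$, so the homology of the quotient lies in degrees $0$ and $1$. The kernel of $\iota$ is the image of the homology of the quotient in degree $-1$.
\end{proof}

We next write down a cycle for the disks bounded by the unlink. The diagram of $w^{-1}$ is the reflection of that of $w$, and we use the reflection to identify their crossing sets. For sets $A$ and $B$ of crossings, let $(A,B)$ be the resolution with turnbacks at $A$ in $w$ and at $B$ in $w^{-1}$.

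\begin{definition}
Let $E_A$ be the crossingless tangle obtained from $w$ with turnbacks at $A$. The resolution $(A,A)$ is the double of $E_A$, so it bounds the surface $E_A\times[0,1]$. Let $\omega_A\in C$ be the element that the Khovanov TQFT assigns to this surface. Explicitly, $\omega_A$ labels the double of each arc of $E_A$ by $1$, and labels each circle of $E_A$ together with its reflection by $1\otimes x+x\otimes 1$. Put
\[
  \Omega=\sum_A\omega_A,\qquad \omega=\Bigl(\prod_{i\neq k}x_{p_i}\Bigr)\Omega .
\]
\end{definition}

\begin{lemma}\label{omega}
The chain $\Omega$ is a cycle representing the generator of $H^{0,m}(C)\cong\F$. Furthermore,
\[
  x_p\,\omega=0,\qquad x_r\,\omega=\psi_0 .
\]
\end{lemma}
\begin{proof}
A crossing and its reflection have opposite signs, and $E_A\times[0,1]$ has Euler characteristic $m$. So every $\omega_A$ has bidegree $(0,m)$.

Fix a crossing $c\notin A$. If $c$ is negative in $w$, then $d\omega_A$ and $d\omega_{A\cup c}$ each have one term in the resolution $(A,A\cup c)$. Both terms are the element assigned to the saddle cobordism between $E_A$ and $E_{A\cup c}$, regarded as a surface bounding $(A,A\cup c)$. So they cancel. If $c$ is positive in $w$, the same happens in the resolution $(A\cup c,A)$. This accounts for every term of $d\Omega$, so $\Omega$ is a cycle.

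We have $x_p\omega=0$ because $k\neq m$ and $x_p^2=0$. Next, $x_r\omega=x_{p_1}\cdots x_{p_m}\Omega$. If $A\neq\emptyset$, then the lowest turnback of $E_A$ joins two of the points $p_i$, so this product kills $\omega_A$. It sends $\omega_\emptyset$ to $\psi_0$. Therefore $x_r\omega=\psi_0$.

Finally, $ww^{-1}$ is braid isotopic to the trivial braid, so $\psi_0$ is nonzero in homology. Hence so is $\Omega$.
\end{proof}

The births and the isotopy in the movie of $\Sigma(w)$ send $1$ to the generator of top quantum degree, which by Lemma \ref{omega} is represented by $\Omega\otimes1$. Let $o$ be a point on the outermost circle. Applying the dots and then \eqref{band} twice, we find that $[\Sigma(w)]$ is represented by
\[
  (x_p+x_o)(x_q+x_o)(\omega\otimes 1)=x_q\,\omega\otimes x .
\]
On the other hand, $\psi(T(w))=\psi_0\otimes x=x_r\,\omega\otimes x$. So the two cycles differ only in that one dot has moved from one end of $Q$ to the other.

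\begin{definition}
For a crossing $c$, let $\chi_c$ be the saddle map from the $1$-face of $c$ to the $0$-face, extended by zero on the $0$-face. Let $c_1,\dots,c_\ell$ be the crossings of $w$ that lie on $Q$, and put
\[
  \xi=\sum_i\chi_{c_i},\qquad u=\sum_{i<j}\chi_{c_i}\chi_{c_j}.
\]
These operators act on both $C$ and $C(L(w))$. They commute with $S$ and with all dots.
\end{definition}

\begin{proposition}\label{formula}
The chain $uS\omega$ is a cycle in $C(L(w))$, and in $Kh(T(w);\F)$ we have
\[
  \psi(T(w))+[\Sigma(w)]=\iota\,[uS\omega].
\]
In particular, the two classes agree mod $2$ if and only if $uS\omega$ is a boundary.
\end{proposition}
\begin{proof}
By Lemma \ref{strand}, we have $d\xi\omega=(x_r+x_q)\omega$. Also $\mu_p(\xi\omega\otimes x)=\xi x_p\omega=0$. Therefore, in the total complex \eqref{square},
\begin{equation}\label{first}
  d(\xi\omega\otimes x)=(x_r+x_q)\omega\otimes x+\langle x_q\xi\omega\rangle .
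\end{equation}
By Lemma \ref{strand} again, $du\omega=(x_r+x_q)\xi\omega$. Here $x_r\xi\omega=\xi\psi_0=0$ by Lemmas \ref{omega} and \ref{kills}. Therefore
\begin{equation}\label{second}
  d\langle u\omega\rangle=\langle x_q\xi\omega\rangle+uS\omega .
\end{equation}
Adding \eqref{first} and \eqref{second}, we see that $uS\omega$ differs from the cycle $(x_r+x_q)\omega\otimes x$ by a boundary. This proves the first sentence. The second follows from Lemma \ref{injective}.
\end{proof}

\section{The difference of the two classes has order two}\label{difference}

\subsection{The difference is nonzero}\label{functional}
We now take $m=2$ and $w=\sigma_1^{-n}$, with $n\geq3$ odd. Then $L(w)$ is a diagram of $T(2,-n)\mathbin{\#}T(2,n)$. Every crossing of $w$ lies on $Q$, and we identify the crossing set with $[n]=\{1,\dots,n\}$.

A resolution $(A,B)$ of $L(w)$ has homological degree $|B|-|A|$. The differential either removes an element from $A$ or adds one to $B$. Exactly one circle passes through both summands, and we call it the \emph{long} circle. We call the remaining circles \emph{negative} or \emph{positive}, according to whether they lie in the $w$ summand or the $w^{-1}$ summand. There is one negative circle if $A=\emptyset$, and there are $|A|-1$ otherwise. The positive circles are counted by $B$ in the same way. When $A\neq\emptyset$, the point $p$ lies on the long circle.

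Let $\widetilde C=x_pC(L(w))$ be the reduced subcomplex, spanned by the generators that label the circle through $p$ by $x$. It contains $uS\omega$.

\begin{proposition}\label{nonzero}
The cycle $uS\omega$ is not a boundary in $C(L(w))$.
\end{proposition}
\begin{proof}
By Lemma \ref{reduced}, it is enough to find a linear map $\varphi\colon\widetilde C\to\F$ with $\varphi d=0$ and $\varphi(uS\omega)=1$. Note that $u$ adds two elements to $A$ and does not change $B$. So the part of $uS\omega$ with a given second coordinate $B$ is $uSx_p\omega_B$.

First suppose that $n\geq5$. Fix $B\subset[n]$ with $|B|=n-2$. Let $g$ be the generator in the resolution $([n],B)$ that labels the long circle and all negative circles by $x$, and all positive circles by $1$. Let $\varphi$ be the coefficient of $g$.

A term of the differential that lands in $([n],B)$ starts in some $([n],B\setminus i)$. Since $B\setminus i$ is nonempty, this term is a split. If it splits a positive circle, then one of the two new positive circles is labeled $x$. If it splits the long circle, which is labeled $x$, then the new positive circle is labeled $x$. In neither case does $g$ appear, so $\varphi d=0$.

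The tangle $E_B$ has two arcs, one ending at $p$ and the other at $q$. In $x_p\omega_B$ their doubles are labeled $x$ and $1$, and $S$ merges them into the long circle, labeled $x$. Exactly one term of $Sx_p\omega_B$ labels every positive circle by $1$, and this term labels every negative circle by $x$. The only summand of $u$ that acts nontrivially on it is $\chi_i\chi_j$, where $\{i,j\}=[n]\setminus B$. This summand performs two splits of long or negative circles labeled $x$, and so it produces $g$. Since $u$ does not change the labels of the positive circles, no other term contributes. Therefore $\varphi(uS\omega)=1$.

Now suppose that $n=3$. For each $A\subset[3]$ with $|A|=2$, let $g_A$ be the generator in the resolution $(A,\emptyset)$ that labels every circle by $x$. Let $\varphi$ be the sum of the coefficients of the three generators $g_A$.

A term of the differential that lands in $(A,\emptyset)$ starts in $([3],\emptyset)$. There the three crossings of $w$ join the long circle and the two negative circles in a triangle, and all three act by merges. A generator can have some $g_A$ in its differential only if exactly one circle of the triangle is labeled $1$ and all other circles are labeled $x$. In that case the two crossings that meet this circle each contribute one $g_A$, and the third crossing contributes zero. So $\varphi d=0$.

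Finally, $Sx_p\omega_\emptyset$ labels the long circle by $1$ and the other two circles by $x$. Each $\chi_i\chi_j$ merges the long circle with the negative circle and then splits the result, giving $g_{\{i,j\}}$. Therefore $\varphi(uS\omega)=\binom32=1$ in $\F$.
\end{proof}

\subsection{Twice the difference is zero}\label{order}
We return to integer coefficients and to a general word $w$. The next argument is a chain-level form of the neck-cutting argument used for ribbon concordances in \cite{LZ,Sar}.

\begin{proposition}\label{twice}
We have $2\psi(T(w))=\pm2[\Sigma(w)]$ in $Kh(T(w);\Z)$.
\end{proposition}
\begin{proof}
Number the circles of the oriented resolution of $T(w)$ by $1,\dots,m+1$. Let $v_i$ be the generator that labels circle $i$ by $1$ and the others by $x$, and put $v=\sum_i(-1)^iv_i$. The differential on the oriented resolution consists of merges of adjacent circles. The merge of circles $i$ and $i+1$ takes the same value on $v_i$ and $v_{i+1}$, and kills the other $v_j$. So $v$ is a cycle.

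Write $\pi=\pi_{c_q}$ and $\Phi=\Phi_{c_q}$. The crossing $c_q$ joins circles $m$ and $m+1$, so \eqref{composites} gives
\[
  \Phi\pi v=\pm2\,\psi(T(w)).
\]

The cycle $\pi v$ belongs to the closure $D_0$ of $ww^{-1}\sigma_m$. This is an $m$-component unlink, with one component through each $p_i$. Let $\theta$ be the class obtained from the movie of $\Sigma(w)$ just before $c_q$ is created. The outermost birth and the band at $c_p$ together form a Reidemeister I move, so $\theta$ generates $Kh^{0,m}(D_0)$. Also $\Sigma(w)_\uparrow(1)=\pm\Phi\theta$.

The class of $\pi v$ has bidegree $(0,2-m)$. So it is an integer combination of the classes
\[
  \theta_j=\Bigl(\prod_{i\neq j}x_{p_i}\Bigr)\theta,\qquad 1\leq j\leq m.
\]
The map $\Phi$ commutes with dots, and $p_k$ and $p_m$ lie on the same component of $T(w)$. Hence $\Phi\theta_j=\pm[\Sigma(w)]$ for $j\in\{k,m\}$, and $\Phi\theta_j=0$ for all other $j$. It follows that
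\[
  2\psi(T(w))=N\,[\Sigma(w)]
\]
for some integer $N$.

To find $N$, we apply $\pi$. The class $\pi\psi(T(w))=\psi(D_0)$ generates $Kh^{0,-m}(D_0)\cong\Z$, because $D_0$ is a positive stabilization of a diagram of the trivial braid. In $D_0$, the two arcs at $c_q$ lie on the components through $p_k$ and $p_m$. So \eqref{composites} gives
\[
  \pi[\Sigma(w)]=(\pm x_{p_k}\pm x_{p_m})\theta_k=\pm x_{p_1}\cdots x_{p_m}\theta,
\]
which is also a generator. Therefore $N=\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{formula} and \ref{nonzero} show that $\psi(T_n)\neq[D_n]$ over $\F$. By Proposition \ref{twice}, we can choose signs so that $2(\psi(T_n)-[D_n])=0$ over $\Z$. The difference has nonzero reduction mod $2$, so its order is exactly two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $Kh^{0,-1}(U)$ is generated by $\psi(U)=x$, which the concordance sends to $\pm[D_n]$. If $\psi(T_n)$ lay in the summand, we would therefore have $\psi(T_n)=M[D_n]$ for some integer $M$. Applying $\pi$ as in the proof of Proposition \ref{twice} gives $M=\pm1$, which contradicts Theorem \ref{main}. The map in the opposite direction is $\pi$ followed by capping off one component of the unlink, and it sends $\psi(T_n)$ to $\pm x$.
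\end{proof}

\appendix
\section{Basic chain-level identities}\label{appendix}

We work over $\F$ in the complex of an arbitrary diagram, and write $[d,f]=df+fd$. The first lemma is standard (compare \cite{HN,BS}).

\begin{lemma}\label{slide}
The maps $\chi_c$ commute with one another and with all dots. If $a$ and $b$ are points on the same strand, immediately before and after $c$, then
\[
  [d,\chi_c]=x_a+x_b,\qquad (x_a+x_b)\chi_c=0 .
\]
\end{lemma}
\begin{proof}
Saddles at different crossings commute, and saddles commute with dots. This proves the first statement. It also shows that $[d,\chi_c]$ is the saddle at $c$ followed by its reverse.

The points $a$ and $b$ lie on different arcs near $c$ in both resolutions. If these arcs belong to different circles, then the composite is a merge followed by a split, which equals $x_a+x_b$. If they belong to the same circle, then the composite is a split followed by a merge, which equals $2x_a=x_a+x_b$.

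Finally, $a$ and $b$ lie on the same component of the saddle cobordism, so $x_a\chi_c=x_b\chi_c$.
\end{proof}

\begin{lemma}\label{strand}
Suppose that an arc of the diagram runs from $r$ to $q$ through distinct crossings $c_1,\dots,c_\ell$. Put $\xi=\sum_i\chi_{c_i}$ and $u=\sum_{i<j}\chi_{c_i}\chi_{c_j}$. Then
\[
  [d,\xi]=x_r+x_q,\qquad [d,u]=(x_r+x_q)\,\xi .
\]
\end{lemma}
\begin{proof}
Put $t_i=[d,\chi_{c_i}]$. By Lemma \ref{slide}, the sum $\sum_it_i$ telescopes to $x_r+x_q$, which is the first identity. Since $t_j\chi_{c_j}=0$, we have
\[
  [d,u]=\sum_{i<j}\bigl(t_i\chi_{c_j}+t_j\chi_{c_i}\bigr)=\sum_{i\neq j}t_i\chi_{c_j}=\Bigl(\sum_it_i\Bigr)\xi .\qedhere
\]
\end{proof}

\begin{lemma}\label{kills}
If $c$ is a crossing of a closed braid diagram $D$, then $\chi_c\psi(D)=0$.
\end{lemma}
\begin{proof}
If $c$ is positive, then $\psi(D)$ lies in the $0$-face of $c$. If $c$ is negative, then $\chi_c$ merges two circles labeled $x$.
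\end{proof}

\begin{lemma}[{\cite{Shu}}]\label{reduced}
If $z\in x_pC(D)$ is a boundary in $C(D)$, then it is a boundary in $x_pC(D)$.
\end{lemma}
\begin{proof}
Let $\nu$ send a generator to the sum of the generators obtained from it by changing one label $x$ to $1$. Shumakovitch \cite{Shu} showed that $\nu$ is a chain map over $\F$, and by its definition $x_p\nu+\nu x_p$ is the identity. Suppose that $z=dy$. Since $x_pz=0$, we have $z=x_p\nu z=d(x_p\nu y)$.
\end{proof}

\end{document}
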